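# Spin characters of the symmetric group as projective characters in quantum characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reduction modulo 2 for the symmetric group factors through the Hecke algebra with parameter $q=-1$. We show that, in characteristic zero, the product of any irreducible spin character with the basic spin character is proportional to a projective character of this algebra. The same holds in odd characteristic $p$ for spin characters labelled by $2p$-bar-cores. In characteristic zero it follows that every decomposition number is bounded by a coefficient of a Schur $P$-function, and that the dimension of a simple module is at least the number of standard shifted tableaux of the same shape. We determine when this lower bound is attained, and obtain product formulae for the dimensions of infinite families of simple modules in every characteristic, including for symmetric groups in characteristic 2. Along the way we prove that, in characteristic zero, Specht modules with $a$ rows, all of length at least $a-1$, behave exactly like Weyl modules for quantum $\mathrm{GL}_a$.

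## 1. Introduction

Linear and spin characters of the symmetric group meet when they are reduced modulo 2. Fayers and McDowell [FM] determined when a spin row of the resulting decomposition matrix is proportional to a linear row, and found that this happens only for very special labels. In this paper we compare spin characters with the *columns* of the decomposition matrix, and find a relation that holds for every label. Its natural setting is the Hecke algebra at $q=-1$.

Let $\mathbb F$ be a field of characteristic $p\geqslant0$, and let $\mathcal H_n$ be the Hecke algebra of $\mathfrak S_n$ over $\mathbb F$ with parameter $-1$. For $p=2$ this is $\mathbb F\mathfrak S_n$. It has Specht modules $S^\lambda$ labelled by partitions and simple modules $D^\mu$ labelled by strict partitions. We record the character of the projective cover of $D^\mu$ as a symmetric function:
$$\Phi_\mu=\sum_\lambda d_{\lambda\mu}s_\lambda,\qquad d_{\lambda\mu}=[S^\lambda:D^\mu].$$

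Strict partitions $\alpha$ also label the spin characters. Up to a positive scalar, the product of the spin character labelled by $\alpha$ with the basic spin character corresponds to the Schur $P$-function
$$P_\alpha=\sum_\lambda g_{\alpha\lambda}s_\lambda .$$
The coefficients $g_{\alpha\lambda}$ are given by an explicit tableau rule of Stembridge [St].

For an odd prime $p$, we call a strict partition $\alpha$ a *$2p$-bar-core* if:

- no part of $\alpha$, and no sum of two different parts, is divisible by $2p$; and
- $\alpha_r-2p$ is a part of $\alpha$ whenever $\alpha_r>2p$.

**Theorem 1.1.** *Let $\alpha$ be a strict partition of $n$. Suppose that $p=0$, or that $p$ is odd and $\alpha$ is a $2p$-bar-core. Then $P_\alpha$ is the character of a projective $\mathcal H_n$-module. It is the sum of $\Phi_\alpha$ and a non-negative integer combination of the $\Phi_\mu$ with $\mu\lhd\alpha$.*

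The *rank* of a partition is the number of nodes on its main diagonal, and $l(\alpha)$ is the number of non-zero parts of $\alpha$.

**Corollary 1.2.** *For $\alpha$ as in Theorem 1.1, we have $d_{\lambda\alpha}\leqslant g_{\alpha\lambda}$ for all $\lambda$. In particular, $d_{\lambda\alpha}=0$ if the rank of $\lambda$ exceeds $l(\alpha)$.*

Read in the opposite direction, Theorem 1.1 is a statement about simple modules. The number of standard shifted tableaux of shape $\mu$ is given by the shifted hook formula
$$f^\mu=\frac{n!}{\prod_i\mu_i!}\prod_{i<j\leqslant l(\mu)}\frac{\mu_i-\mu_j}{\mu_i+\mu_j}.$$
A spin character is *homogeneous* if its 2-modular reduction is a multiple of one irreducible Brauer character.

**Theorem 1.3.** *Let $\mu$ be a strict partition of $n$.*

1. *If $p=0$, then $\dim D^\mu\geqslant f^\mu$, with equality if and only if all parts of $\mu$ have the same parity.*
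2. *Suppose all parts of $\mu$ have the same parity. Then the 2-modular reduction of the spin character labelled by $\mu$ is proportional to that of the basic spin character multiplied by the Brauer character of an $\mathfrak S_n$-module of dimension $f^\mu$.*
3. *Suppose all parts of $\mu$ have the same parity, and $p>0$. Then $\dim D^\mu\leqslant f^\mu$. Equality holds if $p$ is odd and $\mu$ is a $2p$-bar-core, or if $p=2$ and the spin character labelled by $\mu$ is homogeneous.*

The proof of Theorem 1.3 passes through a structural result of independent interest. Say that $\lambda$ is *$a$-wide* if $l(\lambda)\leqslant a$ and $\lambda_a\geqslant a-1$. Let $\Delta(\lambda)$ and $L(\lambda)$ be the Weyl modules and simple modules for quantum $\mathrm{GL}_a$ at $q=-1$, and let $V$ be the natural module. The strict partition $\hat\lambda$ is defined in §1.2.

**Theorem 1.4.** *Suppose $p=0$. Let $\mathcal W$ be the category of finite-dimensional modules for quantum $\mathrm{GL}_a$ whose composition factors are labelled by $a$-wide partitions of $n$. Then $\operatorname{Hom}(-,V^{\otimes n})$ is an anti-equivalence from $\mathcal W$ to the category of finite-dimensional modules for a quotient of $\mathcal H_n$. It sends $\Delta(\lambda)$ to $S^\lambda$ and $L(\lambda)$ to $D^{\hat\lambda}$.*

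Thus for $a$-wide $\lambda$ and $\kappa$, the submodule lattice of $S^\lambda$ is opposite to that of $\Delta(\lambda)$, the socle of $S^\lambda$ is simple, and
$$\operatorname{Hom}(S^\lambda,S^\kappa)\cong\operatorname{Hom}(\Delta(\kappa),\Delta(\lambda)).$$
Steinberg's tensor product theorem also transfers to the characters of the modules $D^{\hat\lambda}$ (Corollary 4.1).

### 1.1 Discussion on main problem

In characteristic zero the numbers $d_{\lambda\mu}$ can be computed by the algorithm of Lascoux, Leclerc and Thibon [LLT], thanks to Ariki's theorem [Ar]. The case $q=-1$ was studied in detail by James and Mathas [JM1]. The algorithm starts from projective characters obtained by inducing along ladders, and these can be far too large. For $\mu=(n)$ the ladder character counts all standard tableaux whose residues alternate, whereas $P_{(n)}$ is just the sum of the hook Schur functions.

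Quantum characteristic 2 is also the case in which the usual comparison between Specht modules and Weyl modules fails. For example, Specht modules can be decomposable [Sp]. The theory of tilting modules [E, Do] already expresses $d_{\lambda\mu}$ through quantum $\mathrm{GL}_a$ when $l(\lambda)\leqslant a$ and $\mu$ has $a-1$ or $a$ parts. The new point in Theorem 1.4 is that a wide Specht module has *no other* composition factors, and this comes from Corollary 1.2. A special case is the irreducibility of rectangular Specht modules in characteristic zero, which is recorded in [FL].

Our main tool is Olshanski's Hecke–Clifford algebra [O], whose generic representations were constructed by Jones and Nazarov [JN] and whose characters were studied by Wan and Wang [WW]. The usual formula for its Jucys–Murphy eigenvalues has a denominator that vanishes at $q=-1$. This singularity is removable, and in characteristic zero the limiting eigenvalues are still distinct. Theorem 1.1 comes from that observation. We have not found Theorems 1.1, 1.3 or 1.4 in the literature.

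**Example.** Take $n=6$ and $p=0$. Then
$$\begin{aligned}
\Phi_{(6)}&=s_{6}+s_{51}+s_{41^2}+s_{31^3}+s_{21^4}+s_{1^6},\\
\Phi_{(5,1)}&=s_{51}+s_{42}+s_{41^2}+s_{31^3}+s_{2^21^2}+s_{21^4},\\
\Phi_{(4,2)}&=s_{42}+s_{41^2}+s_{3^2}+s_{31^3}+s_{2^3}+s_{2^21^2},
\end{aligned}$$
and $\Phi_{(3,2,1)}=s_{321}$. We have
$$P_{(6)}=\Phi_{(6)},\quad P_{(5,1)}=\Phi_{(5,1)}+\Phi_{(3,2,1)},\quad P_{(4,2)}=\Phi_{(4,2)}+2\Phi_{(3,2,1)},\quad P_{(3,2,1)}=\Phi_{(3,2,1)}.$$
The numbers $f^\mu$ are $1,4,5,2$, and the simple modules have dimensions $1,4,5,16$.

In characteristic 2, the projective cover of the trivial module has character equal to the sum of the first and third displayed functions. So $P_{(6)}$ is not projective there, and Theorem 1.1 cannot hold for all $\alpha$ when $p=2$.

We do not determine the decomposition numbers in characteristic 2, which remain unknown. What we prove there is parts 2 and 3 of Theorem 1.3, together with the identity in Proposition 3.3(3).

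### 1.2 Description of the labelling partitions

Fix $a\geqslant1$ and set $\delta=(a-1,\dots,1,0)$. The *gaps* of a weakly decreasing $\lambda\in\mathbb Z^a$ are the differences $\lambda_i-\lambda_{i+1}$ for $i<a$. We can write $\lambda=\sigma+2\gamma$, where $\sigma,\gamma\in\mathbb Z^a$ are weakly decreasing and every gap of $\sigma$ is $0$ or $1$.

**Definition.** We set
$$\hat\lambda=(a-1,a-3,\dots,1-a)+(\sigma_a,\dots,\sigma_1)+2\gamma .$$

This does not depend on the choice of $\sigma$ and $\gamma$. The map $\lambda\mapsto\hat\lambda$ is a bijection from weakly decreasing sequences to strictly decreasing ones, and it preserves the sum of the entries. Both $\lambda$ and $\hat\lambda$ have exactly $\sigma_1-\sigma_a$ odd gaps, and
$$\hat\lambda_a=\lambda_a-(a-1)+(\sigma_1-\sigma_a).$$
So the labels $\hat\lambda$ in Theorem 1.4 are the strict partitions $\mu$ with $a-1$ or $a$ parts for which $\mu_a$ is at least the number of odd gaps of $\mu$. Every $\mu$ whose parts have equal parity arises in this way, with $a=l(\mu)$.

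**Example.** Take $p=0$, $a=3$ and $\lambda=(6,2,2)$, so that $\hat\lambda=(8,2)$. Corollary 4.1 gives
$$[D^{(8,2)}]=[S^{(6,2,2)}]-[S^{(5,3,2)}]+[S^{(4,4,2)}].$$
The dimension is $225-450+252=27=f^{(8,2)}$.

When $p=2$, Theorem 1.3(3) applies to the 4-bar-cores $(\dots,9,5,1)$ and $(\dots,11,7,3)$, whose spin characters lie in blocks of weight 0 [BO]. For instance $\dim D^{(7,3)}=48$ and $\dim D^{(9,5,1)}=4576$. It also applies to the larger family of homogeneous spin characters with odd parts found by Fayers [F].

### 1.3 Structure of paper

The results we quote are stated in §2. Theorem 1.1 and Corollary 1.2 are proved in §3, Theorem 1.4 in §4, and Theorem 1.3 in §5.

## 2. Background

Decomposition numbers and dimensions of simple modules are unchanged by field extension, so we take $\mathbb F$ algebraically closed.

### 2.1 Symmetric functions

We use the following facts from [Mac, §III.8] and [St].

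**Proposition 2.1.** *Let $\alpha$ be a strict partition.*

1. *The $g_{\alpha\lambda}$ are non-negative integers, $g_{\alpha\alpha}=1$, and $g_{\alpha\lambda}=0$ unless $\lambda\trianglelefteq\alpha$.*
2. *$P_\alpha$ is a linear combination of products of at most $l(\alpha)$ of the functions $q_r=\sum_ih_ie_{r-i}$.*
3. *$s_{(1)}^n=\sum_\beta f^\beta P_\beta$, summed over the strict partitions $\beta$ of $n$.*
4. *If $l(\alpha)\in\{a-1,a\}$, then $P_\alpha=s_\delta s_{\alpha-\delta}$ in the variables $x_1,\dots,x_a$.*

### 2.2 Spin characters

As in [FM], we write $\langle\!\langle\alpha\rangle\!\rangle$ for the irreducible spin character labelled by $\alpha$ if there is only one, and for $1/\sqrt2$ times the sum of the two otherwise. A bar denotes restriction to elements of odd order, and $\chi^\lambda$ is the irreducible character of $\mathfrak S_n$ labelled by $\lambda$.

By Schur's character formula, the functions $\overline{\langle\!\langle\alpha\rangle\!\rangle}$ are linearly independent, and the basic spin character $\overline{\langle\!\langle n\rangle\!\rangle}$ takes no zero values. By [St, Theorem 9.3],
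$$\overline{\langle\!\langle n\rangle\!\rangle}\;\overline{\chi^\lambda}=\sum_\alpha2^{(l(\alpha)-1)/2}g_{\alpha\lambda}\overline{\langle\!\langle\alpha\rangle\!\rangle}.\tag{2.1}$$

### 2.3 Decomposition numbers

We use the Specht modules of Dipper and James [DJ]. We have $d_{\mu\mu}=1$, and $d_{\lambda\mu}=0$ unless $\lambda\trianglelefteq\mu$. We write $d^0_{\lambda\mu}$, $\Phi^0_\mu$ and $D_0^\mu$ for the objects in characteristic zero.

**Theorem 2.2** (Adjustment matrix [Mat, Theorem 6.35]). *For each $p$ there are non-negative integers $A_{\mu\nu}$, indexed by strict partitions, such that $d_{\lambda\nu}=\sum_\mu d^0_{\lambda\mu}A_{\mu\nu}$. Moreover $A_{\mu\mu}=1$, and $A_{\mu\nu}=0$ unless $\mu\trianglelefteq\nu$.*

It follows that
$$\Phi_\nu=\sum_\mu A_{\mu\nu}\Phi^0_\mu,\qquad \dim D_0^\mu=\sum_\nu A_{\mu\nu}\dim D^\nu.\tag{2.2}$$
For $p=2$, let $\varphi(\nu)$ be the Brauer character of $D^\nu$, and put $\psi(\mu)=\sum_\nu A_{\mu\nu}\varphi(\nu)$. This is the Brauer character of an $\mathfrak S_n$-module of dimension $\dim D_0^\mu$, and $\overline{\chi^\lambda}=\sum_\mu d^0_{\lambda\mu}\psi(\mu)$.

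We need two further results.

**Theorem 2.3** (Row removal [Do, §4.2]). *Suppose $\lambda_1+\dots+\lambda_k=\mu_1+\dots+\mu_k$. Then $d_{\lambda\mu}$ is the product of the decomposition number for the first $k$ rows of $\lambda$ and $\mu$ and the decomposition number for their remaining rows.*

**Theorem 2.4** (Carter's criterion [JM2, Theorem 4.15]). *If $p=0$ and $\mu_i-\mu_{i+1}$ is odd for all $i<l(\mu)$, then $S^\mu$ is irreducible.*

### 2.4 The Hecke–Clifford algebra

Let $R$ be a commutative ring containing a unit $v$. The algebra $\mathcal{HC}_R$ has generators $T_1,\dots,T_{n-1}$ and $C_1,\dots,C_n$. The $T_i$ satisfy the braid relations, and
$$(T_i-v)(T_i+v^{-1})=0,\qquad C_i^2=1,\qquad C_iC_j=-C_jC_i\quad(i\neq j),$$
$$T_iC_i=C_{i+1}T_i,\qquad T_iC_j=C_jT_i\quad(j\neq i,i+1).$$
It is a superalgebra in which the $T_i$ are even and the $C_i$ are odd. The $T_i$ generate the Hecke algebra $\mathcal H_R$ with parameter $q=v^2$, and $\mathcal{HC}_R$ is free as a left $\mathcal H_R$-module [O, BK].

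Define invertible elements by
$$X_1=1,\qquad X_{k+1}=\bigl(T_k+(v-v^{-1})C_kC_{k+1}\bigr)X_kT_k,$$
and put $Y_k=X_k+X_k^{-1}$. The $Y_k$ commute with each other. The *contents* of a strict partition $\alpha$ are the $n$ integers obtained by listing $0,1,\dots,\alpha_r-1$ for each part $\alpha_r$.

**Theorem 2.5** ([JN]; see also [WW]). *Let $K$ be an algebraically closed field of characteristic zero, and let $v\in K$ be transcendental over $\mathbb Q$. Then $\mathcal{HC}_K$ is semisimple, and its simple supermodules $U_\alpha$ are labelled by the strict partitions of $n$.*

1. *A symmetric polynomial in $Y_1,\dots,Y_n$ acts on $U_\alpha$ by its value at the scalars*
$$y_c=2\,\frac{v^{2c+1}+v^{-2c-1}}{v+v^{-1}},$$
*where $c$ runs over the contents of $\alpha$.*
2. *The restriction of $U_\alpha$ to $\mathcal H_K$ has character a positive multiple of $P_\alpha$.*

Here and below, a module containing $S^\lambda_K$ with multiplicity $c_\lambda$ is said to have character $\sum c_\lambda s_\lambda$. Part 2 is the deformation of Sergeev's character formula [Se] at $v=1$.

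### 2.5 The quantum general linear group

In this subsection $p=0$. Let $G$ be quantum $\mathrm{GL}_a$ at $q=-1$, as in [Do]. Its dominant weights are the weakly decreasing elements of $\mathbb Z^a$. The Weyl module $\Delta(\lambda)$ has character $s_\lambda(x_1,\dots,x_a)$ and simple head $L(\lambda)$, and its composition factors $L(\kappa)$ satisfy $\kappa\trianglelefteq\lambda$. Let $T(\mu)$ be the indecomposable tilting module of highest weight $\mu$.

**Theorem 2.6** (Schur–Weyl duality [DJ; Do, Chapter 4; DPS]).

1. *$\mathcal H_n$ maps onto $\operatorname{End}_G(V^{\otimes n})$, and $\operatorname{Hom}_G(\Delta(\lambda),V^{\otimes n})\cong S^\lambda$ when $l(\lambda)\leqslant a$.*
2. *The indecomposable summands of $V^{\otimes n}$ are the $T(\mu)$ for the strict partitions $\mu$ of $n$ with $l(\mu)\leqslant a$.*
3. *$D^\mu$ is the unique simple $\operatorname{End}_G(V^{\otimes n})$-module not killed by the projection onto a summand $T(\mu)$, and $\dim\operatorname{Hom}_G(\Delta(\lambda),T(\mu))=d_{\lambda\mu}$.*

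**Theorem 2.7** ([Do, Chapter 3; DD]; compare [An]). *Write $\lambda=\sigma+2\gamma$ as in §1.2.*

1. *$\operatorname{ch}L(\lambda)=\operatorname{ch}L(\sigma)\cdot s_\gamma(x_1^2,\dots,x_a^2)$.*
2. *$T(\hat\lambda)$ is the injective hull of $L(\lambda)$. In particular, $T(\mu)$ is injective whenever $\mu\in\mathbb Z^a$ is strictly decreasing.*

## 3. Spin characters are projective

Throughout this section $p\neq2$.

### 3.1 Separating strict partitions

The scalar $y_c$ is a Laurent polynomial in $v$:
$$y_c=2\sum_{j=-c}^c(-1)^{c-j}v^{2j}.$$
At $v^2=-1$ it takes the value $2b_c$, where $b_c=(-1)^c(2c+1)$.

**Lemma 3.1.** *Let $\alpha$ be as in Theorem 1.1, and let $\beta$ be a strict partition of $n$. If the contents of $\alpha$ and $\beta$ give the same multiset of elements $b_c\in\mathbb F$, then $\beta=\alpha$.*

*Proof.* If $p=0$, the $b_c$ for $c\geqslant0$ are distinct. The content $c$ occurs once for each part greater than $c$, so the contents determine the partition.

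Suppose $p$ is odd. Considering separately the cases where $c$ and $c'$ have the same or opposite parity, we see that $b_c=b_{c'}$ if and only if $c\equiv c'$ or $c\equiv-1-c'\pmod{2p}$. For $0\leqslant r\leqslant p-1$, let $n_r(\beta)$ be the number of contents of $\beta$ congruent to $r$ or $-1-r$ modulo $2p$. By hypothesis $n_r(\beta)=n_r(\alpha)$ for all $r$.

Counting one row at a time, we find for $1\leqslant k\leqslant p-1$ that
$$n_{k-1}(\beta)-n_k(\beta)=\#\{\text{parts of }\beta\text{ congruent to }k\}-\#\{\text{parts of }\beta\text{ congruent to }-k\}.$$
Call this number $N_k$. It is the same for $\alpha$ and $\beta$.

Define a strict partition $\rho$ as follows. For each $k$, take the $N_k$ smallest positive integers congruent to $k$ if $N_k\geqslant0$, and the $|N_k|$ smallest positive integers congruent to $-k$ otherwise.

Consider any strict partition with the same numbers $N_k$. Its parts congruent to $\pm k$ either agree with those of $\rho$, or have a sum that is larger by at least $2p$. Its other parts are multiples of $p$. So if its size is at most $|\rho|+p$, it is either $\rho$ or $\rho$ with the part $p$ inserted.

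The definition of a $2p$-bar-core shows that $\alpha$ is one of these two partitions. Since $|\beta|=|\alpha|$, we get $\beta=\alpha$. ∎

### 3.2 Proof of the main theorem

Choose a complete discrete valuation ring $\mathcal O$ of characteristic zero with residue field $\mathbb F$: a power series ring if $p=0$, and the Witt vectors otherwise. Choose $v\in\mathcal O$ transcendental over $\mathbb Q$ and reducing to a square root of $-1$. This is possible because every residue class in $\mathcal O$ is uncountable. Let $K$ be an algebraic closure of the fraction field of $\mathcal O$.

The algebra $\mathcal H_{\mathcal O}$ reduces to $\mathcal H_n$. By Brauer reciprocity, its indecomposable projective modules have the characters $\Phi_\mu$.

**Proposition 3.2.** *Let $\alpha$ be as in Theorem 1.1. Then $\mathcal{HC}_{\mathcal O}=N\oplus N'$ as a left $\mathcal H_{\mathcal O}$-module, where the character of $N$ is a positive multiple of $P_\alpha$, and the character of $N'$ is a linear combination of the $P_\beta$ with $\beta\neq\alpha$.*

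*Proof.* If $z$ is a symmetric polynomial in the $Y_k$ with integer coefficients, let $\omega_\beta(z)\in\mathcal O$ be the scalar by which it acts on $U_\beta$.

Take $\beta\neq\alpha$. By Lemma 3.1, the multisets of scalars $y_c$ for $\alpha$ and $\beta$ have different reductions in $\mathbb F$. So there is an elementary symmetric polynomial $z_\beta$ in the $Y_k$ such that $\omega_\alpha(z_\beta)-\omega_\beta(z_\beta)$ is a unit in $\mathcal O$. Hence
$$e=\prod_{\beta\neq\alpha}\frac{z_\beta-\omega_\beta(z_\beta)}{\omega_\alpha(z_\beta)-\omega_\beta(z_\beta)}$$
lies in $\mathcal{HC}_{\mathcal O}$.

This element acts as $1$ on $U_\alpha$ and as $0$ on every other $U_\beta$. Since $\mathcal{HC}_K$ is semisimple, $e$ is a central idempotent. Take $N=e\,\mathcal{HC}_{\mathcal O}$ and $N'=(1-e)\,\mathcal{HC}_{\mathcal O}$, and apply Theorem 2.5(2). ∎

*Proof of Theorem 1.1.* The module $N$ is a summand of a free $\mathcal H_{\mathcal O}$-module, so it is projective. Therefore $P_\alpha=\sum_\mu u_\mu\Phi_\mu$ with non-negative rational numbers $u_\mu$.

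Comparing coefficients of $s_\nu$ for strict $\nu$ gives $g_{\alpha\nu}=\sum_\mu d_{\nu\mu}u_\mu$. This system is integral and unitriangular, so the $u_\mu$ are integers. If $u_\mu>0$, then $s_\mu$ occurs in $P_\alpha$, so $\mu\trianglelefteq\alpha$. Taking $\nu=\alpha$ now gives $u_\alpha=1$. ∎

*Proof of Corollary 1.2.* The inequality follows by comparing coefficients of $s_\lambda$ in Theorem 1.1.

By Pieri's rules, multiplication by $q_r$ adds a horizontal strip and a vertical strip. Their union contains no $2\times2$ square, so the rank increases by at most one. Proposition 2.1(2) then shows that $g_{\alpha\lambda}=0$ if the rank of $\lambda$ exceeds $l(\alpha)$. ∎

### 3.3 Consequences for simple modules

For the rest of the paper, define $m_{\alpha\mu}$ by
$$P_\alpha=\sum_\mu m_{\alpha\mu}\Phi^0_\mu.$$
By Theorem 1.1 these are non-negative integers, $m_{\mu\mu}=1$, and $m_{\alpha\mu}=0$ unless $\mu\trianglelefteq\alpha$.

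**Proposition 3.3.** *Let $\mu$ be a strict partition of $n$. In characteristic zero, take any expression $[D_0^\mu]=\sum_\lambda c_\lambda[S^\lambda]$ in the Grothendieck group. Then:*

1. $m_{\alpha\mu}=\sum_\lambda c_\lambda g_{\alpha\lambda}$;
2. $\dim D_0^\mu=\sum_\alpha m_{\alpha\mu}f^\alpha$;
3. $\overline{\langle\!\langle n\rangle\!\rangle}\,\psi(\mu)=\sum_\alpha2^{(l(\alpha)-1)/2}m_{\alpha\mu}\overline{\langle\!\langle\alpha\rangle\!\rangle}$.

*Proof.* The linear map $s_\lambda\mapsto c_\lambda$ sends $\Phi^0_\nu$ to $1$ if $\nu=\mu$, and to $0$ otherwise. Applying it to $P_\alpha$ gives (1).

The same map sends $s_{(1)}^n=\sum_\lambda(\dim S^\lambda)s_\lambda$ to $\dim D_0^\mu$. So (2) follows from Proposition 2.1(3).

Finally, $\psi(\mu)=\sum_\lambda c_\lambda\overline{\chi^\lambda}$, and (3) follows from (1) and (2.1). ∎

## 4. Wide Specht modules and Weyl modules

In this section $p=0$ and $a$ is fixed. We call a strict partition *long* if it has $a-1$ or $a$ parts, and *short* if it has fewer.

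Suppose $\lambda$ is $a$-wide. Then its rank is at least $a-1$. Also, any $\kappa\trianglelefteq\lambda$ with at most $a$ parts has $\kappa_a\geqslant\lambda_a$, and so is $a$-wide. In particular $\Delta(\lambda)$ belongs to $\mathcal W$.

*Proof of Theorem 1.4.* Write $V^{\otimes n}=I\oplus I'$, where $I$ is a sum of modules $T(\mu)$ with $\mu$ long and $I'$ is a sum of modules $T(\mu)$ with $\mu$ short. By Theorem 2.7(2), $I$ is injective.

If $\lambda$ is $a$-wide and $\mu$ is short, then Theorem 2.6(3) and Corollary 1.2 give
$$\dim\operatorname{Hom}_G(\Delta(\lambda),T(\mu))=d_{\lambda\mu}=0 .$$
So $L(\lambda)$ does not embed in $I'$. It follows that $\operatorname{Hom}_G(M,I')=0$ for every $M\in\mathcal W$.

Let $J$ be the largest submodule of $V^{\otimes n}$ belonging to $\mathcal W$. It is stable under $\mathcal H_n$, and by the last paragraph it is contained in $I$. For $M\in\mathcal W$ we have
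$$\operatorname{Hom}_G(M,V^{\otimes n})=\operatorname{Hom}_G(M,I)=\operatorname{Hom}_G(M,J).$$
Hence $J$ is injective in $\mathcal W$.

If $\lambda$ is $a$-wide, then $\hat\lambda$ is a long strict partition, by §1.2. So $T(\hat\lambda)$ is a summand of $I$, and $L(\lambda)$ embeds in $J$. Thus $J$ is an injective cogenerator of $\mathcal W$. Since $\mathcal W$ is the module category of a quotient of the $q$-Schur algebra, $\operatorname{Hom}_G(-,J)$ is an anti-equivalence from $\mathcal W$ to the finite-dimensional $\operatorname{End}_G(J)$-modules.

Every endomorphism of $J$ extends to $I$ by injectivity, and hence to $V^{\otimes n}$. By Theorem 2.6(1), $\operatorname{End}_G(J)$ is therefore a quotient of $\mathcal H_n$.

The image of $\Delta(\lambda)$ is $S^\lambda$, again by Theorem 2.6(1). The image of $L(\lambda)$ is simple, and it is not killed by the projection onto a summand $T(\hat\lambda)$. By Theorem 2.6(3) it is $D^{\hat\lambda}$. ∎

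**Remark.** The bound $a-1$ in the definition of wide cannot be lowered. For $a\geqslant3$, James's regularisation theorem shows that the Specht module labelled by the rectangle $((a-2)^a)$ has a composition factor with only $a-2$ rows.

**Corollary 4.1.** *Let $\lambda=\sigma+2\gamma$ be $a$-wide, and expand*
$$\operatorname{ch}L(\sigma)\cdot s_\gamma(x_1^2,\dots,x_a^2)=\sum_\kappa c_\kappa\, s_\kappa(x_1,\dots,x_a).$$
*Then $[D^{\hat\lambda}]=\sum_\kappa c_\kappa[S^\kappa]$.*

*Proof.* By Theorem 2.7(1) we have $[L(\lambda)]=\sum c_\kappa[\Delta(\kappa)]$. Only weights $\kappa\trianglelefteq\lambda$ occur, and these are $a$-wide. Apply the exact functor of Theorem 1.4. ∎

Up to powers of $x_1\cdots x_a$ there are only $2^{a-1}$ characters $\operatorname{ch}L(\sigma)$. These finitely many characters determine all the $[D^{\hat\lambda}]$, for every $n$.

Next we compute the corresponding columns of the matrix $(m_{\alpha\mu})$.

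**Proposition 4.2.** *Let $\lambda$ be $a$-wide and let $\mu=\hat\lambda$. Then $m_{\alpha\mu}=0$ unless $\alpha$ is long. For long $\alpha$, the number $m_{\alpha\mu}$ is the coefficient of $s_{\alpha-\delta}$ in*
$$(x_1\cdots x_a)^{1-a}\,s_\delta\operatorname{ch}L(\lambda).$$

*Proof.* By Proposition 3.3(1) and Corollary 4.1, we have $m_{\alpha\mu}=\sum_\kappa c_\kappa g_{\alpha\kappa}$, where each $\kappa$ is $a$-wide. If $l(\alpha)>a$, then $g_{\alpha\kappa}=0$ by dominance. If $\alpha$ is short, then $g_{\alpha\kappa}=0$ by the rank argument in the proof of Corollary 1.2.

Suppose $\alpha$ is long. We use the inner product on symmetric Laurent polynomials in $a$ variables for which the Weyl characters are orthonormal. Proposition 2.1(4) gives
$$m_{\alpha\mu}=\bigl(s_\delta s_{\alpha-\delta},\ \operatorname{ch}L(\lambda)\bigr).$$
The adjoint of multiplication by $s_\delta$ is multiplication by
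$$s_\delta(x_1^{-1},\dots,x_a^{-1})=(x_1\cdots x_a)^{1-a}s_\delta,$$
and the result follows. ∎

## 5. The shifted hook formula

We now decide for which $\mu$ the sums in parts 2 and 3 of Proposition 3.3 have a single term. Throughout, $\mu$ is a strict partition of $n$ and $a=l(\mu)$.

### 5.1 Case of all parts having the same parity

**Proposition 5.1.** *If all parts of $\mu$ have the same parity, then $m_{\alpha\mu}=0$ for all $\alpha\neq\mu$.*

*Proof.* Since $\mu$ has no odd gaps, §1.2 shows that $\mu=\hat\lambda$ for the $a$-wide partition
$$\lambda=\mu-2\delta+((a-1)^a).$$
The gaps of $\lambda$ are even, so $\lambda=(c^a)+2\gamma$ for some integer $c$. By Theorem 2.7(1),
$$\operatorname{ch}L(\lambda)=(x_1\cdots x_a)^c\,s_\gamma(x_1^2,\dots,x_a^2).$$
The bialternant formula for Schur functions gives $s_\delta\cdot s_\gamma(x_1^2,\dots,x_a^2)=s_{\delta+2\gamma}$. Hence
$$(x_1\cdots x_a)^{1-a}s_\delta\operatorname{ch}L(\lambda)=s_{\delta+\lambda-((a-1)^a)}=s_{\mu-\delta},$$
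and Proposition 4.2 applies. ∎

### 5.2 Case of mixed parity

**Proposition 5.2.** *If $\mu$ has both odd and even parts, then $m_{\alpha\mu}>0$ for some $\alpha\neq\mu$.*

*Proof.* Choose a maximal interval of rows $i,\dots,j$, with $i<j\leqslant a$, such that $\mu_k-\mu_{k+1}$ is odd for $i\leqslant k<j$. Form $\alpha$ by increasing $\mu_i$ by 1 and decreasing $\mu_j$ by 1. By maximality, any gap adjacent to the interval is even, and so is at least 2. Thus $\alpha$ is a strict partition with $a-1$ or $a$ parts.

We first show that $m_{\alpha\mu}=g_{\alpha\mu}$. Suppose $\nu$ is strict and $\mu\lhd\nu\trianglelefteq\alpha$. Then $\nu$ agrees with $\mu$ outside rows $i,\dots,j$. By Theorem 2.3, $d^0_{\mu\nu}$ equals the decomposition number for those rows alone, which is zero by Theorem 2.4. Therefore
$$g_{\alpha\mu}=\sum_{\mu\trianglelefteq\nu\trianglelefteq\alpha}m_{\alpha\nu}d^0_{\mu\nu}=m_{\alpha\mu}.$$

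By Proposition 2.1(4), $g_{\alpha\mu}$ is the number of Littlewood–Richardson tableaux of shape $\mu/(\alpha-\delta)$ and content $\delta$. It remains to exhibit one. Row $k$ of this skew shape has length $\delta_k$, except that row $i$ has length $\delta_i-1$ and row $j$ has length $\delta_j+1$. Fill each row $k$ with the entry $k$, and then change the leftmost entry of row $j$ to $i$. The content is $\delta$.

The changed entry lies in column $\mu_j-\delta_j$. This is at most $\alpha_{j-1}-\delta_{j-1}$, so the skew shape has no node above it, and the tableau is semistandard. Since $\delta_i-1=\delta_{i+1}$, the reverse reading word is a lattice word. So $g_{\alpha\mu}>0$. ∎

### 5.3 Positive characteristic

**Proposition 5.3.** *Suppose all parts of $\mu$ have the same parity. Suppose also that $p$ is odd and $\mu$ is a $2p$-bar-core, or that $p=2$ and the spin character labelled by $\mu$ is homogeneous. Then $A_{\mu\nu}=0$ for all $\nu\neq\mu$.*

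*Proof.* Take $\nu$ with $A_{\mu\nu}>0$, so that $\mu\trianglelefteq\nu$.

First suppose $p$ is odd, and apply Proposition 3.2 with $\alpha=\mu$. Since $N\oplus N'$ is free, the indecomposable projective module with character $\Phi_\nu$ is a summand of $N$ or of $N'$.

Expand the character of $N'$ in terms of the $\Phi^0_\kappa$. By Proposition 5.1, the coefficient of $\Phi^0_\mu$ is zero. By (2.2), every indecomposable summand of $N'$ contributes a non-negative amount to this coefficient, and a summand with character $\Phi_\nu$ would contribute $A_{\mu\nu}>0$.

So our projective module is a summand of $N$. Then $s_\nu$ occurs in $P_\mu$, which gives $\nu\trianglelefteq\mu$, and hence $\nu=\mu$.

Now suppose $p=2$. Propositions 3.3(3) and 5.1 give
$$\overline{\langle\!\langle n\rangle\!\rangle}\,\psi(\mu)=2^{(a-1)/2}\,\overline{\langle\!\langle\mu\rangle\!\rangle}.\tag{5.1}$$
The right-hand side is a multiple of a single irreducible Brauer character. The left-hand side is
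$$\sum_\kappa A_{\mu\kappa}\,\overline{\langle\!\langle n\rangle\!\rangle}\,\varphi(\kappa),$$
and each product $\overline{\langle\!\langle n\rangle\!\rangle}\,\varphi(\kappa)$ is a positive multiple of the Brauer character of a module. So the terms with $\kappa=\nu$ and $\kappa=\mu$ are proportional. The basic spin character takes no zero values on elements of odd order, so $\varphi(\nu)$ is proportional to $\varphi(\mu)$. Hence $\nu=\mu$. ∎

*Proof of Theorem 1.3.* Proposition 3.3(2) expresses $\dim D_0^\mu$ as $f^\mu$ plus the non-negative terms $m_{\alpha\mu}f^\alpha$ with $\alpha\neq\mu$. By Propositions 5.1 and 5.2, these terms all vanish exactly when the parts of $\mu$ have the same parity. This proves part 1.

Part 2 is equation (5.1), whose derivation did not use homogeneity, together with the fact that $\psi(\mu)$ has degree $\dim D_0^\mu=f^\mu$.

For part 3, equation (2.2) gives $\dim D^\mu\leqslant\dim D_0^\mu=f^\mu$, and Proposition 5.3 gives equality in the stated cases. ∎
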